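# A Counting Proof of the Bandit Rate for Nash Equilibria in Normal-Form Games

Claude

*Autonomous unpublished manuscript*

## Abstract

Gemp, Marris and Piliouras showed that the bandit algorithm BLiN, run on an unbiased loss, approximates a Nash equilibrium at an explicit global rate. We give a short, self-contained proof for the same loss, algorithm and constants. It counts the bad pulls directly and uses no regret bound, zooming dimension, or formula for the gradient or Hessian of the loss. It also removes a factor $\sqrt{2n}$ from the rate and improves the failure probability from $w^{-1}$ to $w^{-(n\bar m+4)}$.

## 1 Introduction

The payoff table of a game grows exponentially with the number of players, so a solver for large games has to work from sampled play. Gemp et al. (2024) introduced a loss that controls exploitability and can be estimated from such samples without bias. Their main theorem, the *BLiN PAC rate*, says that after $T$ noisy evaluations chosen by a Lipschitz bandit algorithm, a random evaluated profile is probably an approximate Nash equilibrium.

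Their proof differentiates the loss twice, computes a near-optimality dimension and converts it to a zooming dimension. It then bounds cumulative regret and passes from regret to a probability by the inequalities of Jensen and Markov. Yet the conclusion says only that few of the pulls are bad. This suggests a question:

**Can the rate be proved by counting those pulls?**

**Our results.** It can. Bad pulls occur only in the early batches of the algorithm. These batches are short, because their cubes must fit inside a sublevel set of small volume. We provide:

- A direct proof that the loss is bounded, is Lipschitz and attains zero, using logit coordinates (Lemma 2).
- A bound on the number of bad pulls, valid at all accuracies at once (Theorem 1).
- The BLiN PAC rate, in a stronger form, by one substitution (Theorem 2).

## 2 Preliminaries

There are $n\ge2$ players. Player $k$ has $m_k\ge2$ actions and a payoff function $u_k$ with values in $[0,1]$. Write

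$$m^*=\max_k m_k,\qquad D=n\bar m=\sum_k m_k,\qquad d=D-n\ge n.$$

For a mixed profile $\boldsymbol x=(x_1,\dots,x_n)$, let $\nabla^k\in[0,1]^{m_k}$ list the expected payoffs of player $k$'s actions against $x_{-k}$. The *exploitability* of $\boldsymbol x$ is

$$\epsilon(\boldsymbol x)=\max_{k,l}\,(e_l-x_k)^\top\nabla^k\le1 .$$

Fix $p\in(0,1)$. We use the parameters of Gemp et al.:

$$\tau=\frac1{\ln(1/p)},\qquad \hat L=\big(\tau\ln m^*+2\big)\Big(\frac{m^{*2}}{p\ln(1/p)}+D\Big),\qquad \eta=\frac2{\hat L}.$$

Let $\Pi$ be the orthogonal projection that subtracts from a vector the mean of its entries. At a fully mixed profile, their loss is

$$\mathcal L^\tau(\boldsymbol x)=\eta\sum_k\|R_k\|_2^2,\qquad R_k=\Pi(\nabla^k-\tau\ln x_k).$$

Its zeros are the logit quantal response equilibria (QREs).

Sampling the opponents' actions gives an unbiased estimate of $\nabla^k$ in $[0,1]^{m_k}$, and hence an unbiased estimate $\hat R_k$ of $R_k$. With two independent copies, $\eta\sum_k\langle\hat R_k^{(1)},\hat R_k^{(2)}\rangle$ has mean $\mathcal L^\tau(\boldsymbol x)$. We call it the *two-sample estimator*.

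We use two outside results.

- **Brouwer's theorem.** A continuous map of $[0,1]^d$ to itself has a fixed point.
- **Hoeffding's inequality** (Hoeffding, 1963). Take $N$ independent variables, each confined to an interval of length $c$. Their average differs from its mean by more than $y$ with probability at most $2e^{-2Ny^2/c^2}$.

## 3 Related Work

The loss, its estimator and the theorem are due to Gemp et al. (2024), whose proof is the only one we know. Table 1 compares the two arguments. Our Lemma 1 is their exploitability bound without the summation over players.

| Step | Gemp et al. | This paper |
|---|---|---|
| Lipschitz bound | Loss decomposition, gradient formula, lower bound on QRE probabilities | One covariance bound |
| Growth near equilibria | Hessian formula | Injectivity of a first derivative |
| Number of active cubes | Near-optimality dimension, then zooming dimension | One volume bound |
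| Final probability | Regret, optimized cutoff, Jensen, Markov | A count of bad pulls |

*Table 1: The two routes to the BLiN PAC rate.*

BLiN is due to Feng et al. (2022). Lemma 5 is their elimination argument, which Gemp et al. also use, with the union bound arranged as in Feng (2026). All three papers go on to bound regret through the zooming dimension of Kleinberg et al. (2008).

Counting suboptimal rounds at all accuracies is the uniform-PAC viewpoint of Dann et al. (2017). Liu et al. (2024) prove guarantees of this kind for elimination in finite and linear bandits. Measuring near-optimal sets by volume goes back at least to Auer et al. (2007); see also Bachoc et al. (2021). Volume ratios appear inside the packing bounds of Gemp et al. as well. The existence of QREs via Brouwer's theorem is due to McKelvey and Palfrey (1995), and describing them in payoff coordinates is standard (e.g., Gao and Pavel, 2017).

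## 4 Nash Equilibrium as a Search over the Cube

We first relate the loss to exploitability, and then move it to the cube on which BLiN operates. Complete proofs follow in the appendices.

### 4.1 From Loss to Exploitability

**Lemma 1.** *Every fully mixed profile satisfies $\epsilon(\boldsymbol x)\le\tau\ln m^*+\sqrt{\hat L\,\mathcal L^\tau(\boldsymbol x)}$.*

### 4.2 Logit Coordinates

Let $s$ map $[0,1]^d$ to fully mixed profiles, and put $f=\mathcal L^\tau\circ s$. Pulling the arm $z\in[0,1]^d$ returns a fresh unbiased sample of $f(z)$. Distances and balls in the cube refer to $\|\cdot\|_\infty$.

**Definition 1.** The map $s$, together with its estimator, is *admissible with range $c$* if

1. $f$ has a zero;
2. $f$ is $n^2$-Lipschitz;
3. $f\le c/2$, and the samples lie in an interval of length $c$.

Gemp et al. leave $s$ unspecified. Their proof uses these three properties, with the stronger Lipschitz constant $1$, so Definition 1 covers every map to which that proof applies. Some condition on $s$ is necessary (Remark 1).

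Admissibility places no restriction on the game. Split $z$ into blocks $z_k\in[0,1]^{m_k-1}$ and define the *logit map* by

$$v_k=(2z_k-\mathbf 1,\,0)\in[-1,1]^{m_k},\qquad s_k(z)=\operatorname{softmax}(v_k/\tau).$$

Since $\Pi$ annihilates constant vectors, the logarithm drops out of the residual:

$$R_k=\Pi(\nabla^k-v_k).\tag{1}$$

**Lemma 2.** *In every game, the logit map with the two-sample estimator is admissible with range $c=9D/\hat L$.*

## 5 Analysis

Let $Z^*$ be the set of zeros of $f$. We make the local growth assumption of Gemp et al., writing $\sigma$ for their $\sigma_{-\infty}$.

**Assumption 1.** On the ball of radius $r_\eta$ about each $z^*\in Z^*$, we have $f(z)\ge\sigma\|z-z^*\|_\infty^2$. Outside these balls, $f\ge\sigma r_\eta^2$.

Gemp et al. derive their constant under the proviso that $\sigma$ and $r_\eta$ are small. We use the explicit normalization $0<\sigma\le1$ and $0<r_\eta\le\frac12$. It excludes no game, because decreasing either number preserves the assumption.

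A QRE is *polymatrix-isolated* if the derivative of $(R_1,\dots,R_n)$ there is injective on the tangent space of the product of simplices. This is the full-rank condition of Gemp et al.

**Lemma 3.** *If every QRE is polymatrix-isolated, the logit map satisfies Assumption 1 for some $\sigma$ and $r_\eta$.*

With $\kappa=\sigma r_\eta^2$, the constants in their theorem are

$$d_z=\frac D2,\qquad C_z=|Z^*|^{-1}\Big(\frac4\kappa\Big)^{D},\qquad \lambda=(4c^2C_z)^{1/3}.$$

Here these are only abbreviations, and we never use their interpretation as zooming parameters. Part (a) of the next lemma is all the geometry we need. Part (b) is the arithmetic that recovers their exact constant.

**Lemma 4.** *Let $s$ be admissible with range $c$ and satisfy Assumption 1. Then $Z^*$ is finite, and*

*(a) $\operatorname{vol}\{f\le\ell\}\le(9\ell/\kappa)^{d/2}$ for every $\ell>0$;*

*(b) $\lambda\ge4n^2$ and $\lambda^6\ge11\,(1+2c^2)\big(\tfrac{27}{2\sqrt\kappa}\big)^d$.*

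## 6 The Algorithm and Its Rate

Throughout this section, $s$ is admissible with range $c$, Assumption 1 holds, and $T\ge2$. By Lemmas 2 and 3, the logit map qualifies in every game whose QREs are polymatrix-isolated.

### 6.1 Batched Lipschitz Narrowing

We run BLiN with doubling edge lengths and the tuning of Gemp et al., rounding sample sizes up. For $j=0,1,\dots$, put

$$r_j=2^{-j},\qquad N_j=\Big\lceil\frac{2c^2\ln T}{(\lambda r_j)^2}\Big\rceil .$$

In their notation, $c_1=2c^2$ and $c_2=2(c/(4C_z))^{2/3}=2c^2/\lambda^2$.

Batch $j$ has a family $\mathcal A_j$ of closed dyadic cubes of side $r_j$, starting from $\mathcal A_0=\{[0,1]^d\}$.

1. If fewer than $|\mathcal A_j|N_j$ of the $T$ pulls remain, spend them anywhere in the cubes of $\mathcal A_j$ and stop.
2. Otherwise choose $N_j$ arms in each $C\in\mathcal A_j$, then pull them all. Let $\hat f(C)$ be the average sample from $C$.
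3. Discard $C$ if $\hat f(C)-\min_{C'\in\mathcal A_j}\hat f(C')\ge2(1+\lambda)r_j$. Split each remaining cube into $2^d$ equal cubes to form $\mathcal A_{j+1}$.

**Lemma 5.** *With probability at least $1-2T^{-2}$, every batch $j$ that is reached satisfies $f\le9\lambda r_j$ on all cubes of $\mathcal A_j$.*

### 6.2 High Probability Rates by Counting

Lemma 5 places the active cubes in a sublevel set, and Lemma 4 limits how many fit there. Adding up the early batches gives the count.

**Theorem 1 (Few Bad Pulls).** *With probability at least $1-2T^{-2}$, simultaneously for all $\xi>0$, at most $\lambda^2\xi^{-(d+4)}\ln T$ pulls have exploitability greater than $\tau\ln m^*+2\lambda\xi\sqrt{\hat L}$.*

**Theorem 2 (BLiN PAC Rate).** *Return one of the $T$ pulled arms uniformly at random, and let $\epsilon_t$ be its exploitability. For every $w\ge1$, with probability at least $(1-w^{-(n\bar m+4)})(1-2T^{-2})$,*

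$$\epsilon_t\le\tau\ln m^*+2w\,(4c^2C_z)^{1/3}\sqrt{\hat L}\,\Big(\frac{\ln T}T\Big)^{\frac1{2(d_z+2)}}.\tag{2}$$

*In particular, for every $w>0$, with probability at least $(1-w^{-1})(1-2T^{-2})$,*

$$\epsilon_t\le w\Big[\frac1{\ln(1/p)}\ln\Big(\prod_km_k\Big)+2\big(1+(4c^2C_z)^{1/3}\big)\sqrt{2n\hat L}\,\Big(\frac{\ln T}T\Big)^{\frac1{2(d_z+2)}}\Big].\tag{3}$$

Inequality (3) is the theorem of Gemp et al.

## 7 Conclusion

The BLiN PAC rate follows from the standard elimination argument, one volume bound and a geometric series. The count also shows that the temperature term need not grow with $w$, and that the exponent is governed by the dimension $n(\bar m-1)$ of the strategy space. We have not treated the additional rate that Gemp et al. give for StoSOO. It would be interesting to know whether a similar count applies there.

## Appendix A: Properties of the Loss

### A.1 Exploitability

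**Proof of Lemma 1.** The vector $e_l-x_k$ has zero sum and Euclidean norm at most $\sqrt2$. Hence

$$(e_l-x_k)^\top\nabla^k=(e_l-x_k)^\top R_k+\tau\ln x_{kl}-\tau x_k^\top\ln x_k\le\sqrt2\,\|R_k\|_2+\tau\ln m_k,$$

because $\ln x_{kl}\le0$ and entropy is at most $\ln m_k$. Finally, $2\|R_k\|_2^2\le2\mathcal L^\tau/\eta=\hat L\mathcal L^\tau$. ∎

### A.2 The Logit Map

**Proof of Lemma 2.** *A zero.* Consider the map

$$z\mapsto\big(\tfrac12(1+\nabla^k_l-\nabla^k_{m_k})\big)_{k,\ l<m_k},$$

with payoffs evaluated at $s(z)$. It sends the cube continuously to itself, so it has a fixed point. There each $\nabla^k-v_k$ is a constant vector, and $f=0$ by (1).

*Range.* The entries of $\nabla^k-v_k$, and of its sampled version, lie within $\frac32$ of $\frac12$. So $R_k$ and $\hat R_k$ have norm at most $\frac32\sqrt{m_k}$. Thus $f$ and its samples have absolute value at most $\frac94\eta D=c/2$.

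*Lipschitz bound.* Move from $z$ to $z'$ along a segment in unit time, and let $\delta=\|z-z'\|_\infty$. Every entry of every $v_i$ moves at speed at most $2\delta\le n\delta$. The opponents' joint action $a_{-k}$ has probability proportional to $\exp(\sum_{i\ne k}v_{i,a_i}/\tau)$. Therefore

$$|\dot\nabla^k_l|=\frac1\tau\Big|\operatorname{Cov}\Big(u_k(l,a_{-k}),\ \sum_{i\ne k}\dot v_{i,a_i}\Big)\Big|\le\frac1\tau\cdot\frac12\cdot2\delta\sqrt{n-1}\le\frac{n\delta}{2\tau},$$

by Cauchy–Schwarz and the independence of the $a_i$. By (1), $R_k$ moves a distance of at most $\sqrt{m_k}\,n\delta(1+\frac1{2\tau})$. Its norm is at most $\frac32\sqrt{m_k}$ at both ends, so

$$|f(z)-f(z')|\le3\eta D\,n\delta\Big(1+\frac1{2\tau}\Big).$$

From $\hat L\ge2m^{*2}\tau e^{1/\tau}$ and $D\le nm^{*2}/2$ we get $\eta D\le\frac n{2\tau}e^{-1/\tau}$. The Lipschitz constant is thus at most

$$\tfrac34n^2\big(2\tau^{-1}+\tau^{-2}\big)e^{-1/\tau}\le\tfrac34n^2\big(2e^{-1}+4e^{-2}\big)<n^2.\qquad∎$$

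**Proof of Lemma 3.** The logit map has the smooth left inverse $z_{kl}=\frac12(1+\tau\ln(x_{kl}/x_{km_k}))$, so its derivative is injective. Hence $(R_1,\dots,R_n)\circ s$ has injective derivative at each $z^*\in Z^*$. Near $z^*$, the function $f$ is then at least a positive multiple of $\|z-z^*\|_\infty^2$.

The compact set $Z^*$ is therefore finite, and one pair $\sigma,r_\eta$ serves all its points. By compactness, $f$ is bounded away from zero outside the open balls of radius $r_\eta$. Decreasing $\sigma$ gives the second condition. ∎

## Appendix B: Proof of the Global Rate

### B.1 Volume and Constants

**Proof of Lemma 4.** Distinct zeros are more than $r_\eta$ apart. Covering $[0,1]^d$ by cubes of side $r_\eta$ gives

$$|Z^*|\le\lceil1/r_\eta\rceil^d\le\Big(\frac3{2r_\eta}\Big)^d.\tag{4}$$

(a) If $\ell\ge\kappa$, the claimed bound exceeds $1$. If $\ell<\kappa$, Assumption 1 places $\{f\le\ell\}$ within distance $\sqrt{\ell/\sigma}$ of $Z^*$. By (4), its volume is at most $|Z^*|(2\sqrt{\ell/\sigma})^d\le(9\ell/\kappa)^{d/2}$.

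(b) Since $r_\eta\le\frac12$, the cube contains a point at distance exactly $r_\eta$ from a zero. At that point $\kappa\le f\le c/2$. Also $\kappa\le\frac14$. So $\gamma=c^2/(4\kappa^2)$ satisfies $\gamma\ge\max\{1,4c^2\}$.

Put $K=\big(\frac8{3\sqrt\kappa}\big)^d$. By (4), $r_\eta\ge\sqrt\kappa$ and $4/\kappa\ge16$,

$$\lambda^3=4c^2\Big(\frac4\kappa\Big)^n\cdot|Z^*|^{-1}\Big(\frac4\kappa\Big)^d\ge16^n\gamma\cdot K.$$

As $K\ge4^d\ge4^n$, this gives $\lambda\ge4^n\ge4n^2$. For the second claim, square the display. We have $256^n\gamma^2\ge11(1+2c^2)$. We also have $K^2\ge\big(\frac{27}{2\sqrt\kappa}\big)^d$, because $\frac{64}{9\sqrt\kappa}\ge\frac{128}9>\frac{27}2$. ∎

### B.2 Elimination

**Proof of Lemma 5.** Consider a cube $C$ of a completed batch $j$, and condition on the earlier batches and the chosen arms. By Hoeffding's inequality, $\hat f(C)$ differs from its mean by more than $\frac78\lambda r_j$ with probability at most $2T^{-49/16}\le2T^{-3}$. The completed batches contain at most $T$ cubes in total. Taking a union bound over them in order of evaluation, no such deviation occurs with probability at least $1-2T^{-2}$. Assume this event.

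By Lemma 4(b), $f$ varies by at most $n^2r_j\le\frac14\lambda r_j$ on $C$. Since $f\ge0$,

$$\hat f(C)\ge-\tfrac78\lambda r_j,\qquad|\hat f(C)-f(z)|\le\tfrac98\lambda r_j\quad\text{for all }z\in C.$$

A cube containing a zero has $\hat f\le\frac98\lambda r_j$. This is within $2\lambda r_j$ of the minimum, so the cube is kept. By induction every batch has such a cube, and so $\min_{C'}\hat f(C')\le\frac98\lambda r_j$. Any point $z$ of any kept cube then satisfies

$$f(z)\le\tfrac98\lambda r_j+2(1+\lambda)r_j+\tfrac98\lambda r_j\le\tfrac92\lambda r_j=9\lambda r_{j+1},$$

where we used $\lambda\ge8$. For batch $0$, the Lipschitz bound and the existence of a zero give $f\le n^2\le9\lambda$. ∎

### B.3 The Count

**Proof of Theorem 1.** Work on the event of Lemma 5, and call a pull *bad* if its exploitability exceeds the stated threshold. If $\lambda\xi\ge1$, the threshold exceeds $1$ and no pull is bad. So let $\lambda\xi<1$, and set $r=\frac49\lambda\xi^2$.

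A pull in a batch with $r_j\le r$ has $f\le9\lambda r=4\lambda^2\xi^2$. By Lemma 1 it is not bad.

Now take a batch with $r_j>r$. Its cubes have volume $r_j^d$, have disjoint interiors, and lie in $\{f\le9\lambda r_j\}$. Lemma 4(a) and the inequality $(\lambda r)^2<\frac{16}{81}<\ln T$ give, respectively,

$$|\mathcal A_j|\le\Big(\frac{81\lambda}{\kappa r_j}\Big)^{d/2},\qquad N_j\le\frac{(1+2c^2)\ln T}{(\lambda r)^2}.$$

The batch makes at most $|\mathcal A_j|N_j$ pulls, whether or not it is completed. Since $d\ge2$, the bound on $|\mathcal A_j|$ at least doubles from each batch to the next. The number of bad pulls is therefore at most

$$2\Big(\frac{81\lambda}{\kappa r}\Big)^{d/2}\frac{(1+2c^2)\ln T}{(\lambda r)^2}=\frac{81}8(1+2c^2)\Big(\frac{27}{2\sqrt\kappa}\Big)^d\frac{\ln T}{\lambda^4\xi^{d+4}}\le\frac{\lambda^2\ln T}{\xi^{d+4}},$$

by Lemma 4(b). ∎

**Proof of Theorem 2.** Note that $2(d_z+2)=D+4$, and take $\xi=w(\ln T/T)^{1/(D+4)}$. The threshold in Theorem 1 is then the right side of (2). If $\lambda\xi\ge1$, then (2) always holds. Otherwise $\lambda^2\le\lambda^n\le\xi^{-n}$, so with probability at least $1-2T^{-2}$ the number of pulls violating (2) is at most

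$$\xi^{-(D+4)}\ln T=w^{-(D+4)}\,T.$$

Choosing $t$ uniformly proves (2). For $w\ge1$, the right side of (2) is at most that of (3), and $w^{-(D+4)}\le w^{-1}$. For $w<1$, the claim about (3) is vacuous. ∎

### B.4 Remarks on the Original Statement

Neither remark is used above.

**Remark 1 (The map $s$).** The theorem cannot hold for arbitrary $s$. Suppose each player has two actions, paying $1$ and $0$, and take the unscaled map $s_k(z)=\operatorname{softmax}(z_k,0)$. Every arm has exploitability at least $1/(1+e)$. The right side of (3) tends to $w\tau n\ln2$ as $T\to\infty$, which is smaller when $\tau$ is small. This is why Definition 1 asks for a zero.

Gemp et al. take their Lipschitz constant $1$ from a bound on $\|\nabla_{\boldsymbol x}\mathcal L^\tau\|_\infty$. That bound controls $\ell_1$ displacements of $\boldsymbol x$, whereas BLiN needs control of $\ell_\infty$ displacements of $z$. Lemma 2 supplies this control, and its constant $n^2$ suffices with their tuning unchanged.

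**Remark 2 (The value of $c$).** Gemp et al. quote two upper bounds for $c$: the value $\frac14(2+\tau\ln m^*)$ in their main text, and $(2+\tau\ln m^*)^2D/\hat L$ in their appendix. For the logit map run with $c=9D/\hat L$, inequality (3) remains true with either value written in place of $c$.

Indeed, $p\ln(1/p)\le1/e$ gives $\hat L\ge2(em^{*2}+D)\ge2D(n+5)/n$. So our $c$ is at most $9n/(n+5)$ times the first value and $9/4$ times the second. Both ratios are at most $(2n)^{3/4}$; for the first, use the AM–GM inequality $n+5\ge4(5/3)^{3/4}n^{1/4}$. Hence the substitution decreases $(4c^2C_z)^{1/3}$ by a factor of at most $\sqrt{2n}$, which is the factor that (2) saves over (3).
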